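\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\hx}{\widehat x}
\newcommand{\hS}{\widehat S}
\newcommand{\bl}{\bar\lambda}
\newcommand{\tz}{\widetilde z}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\one}{\mathbf 1\mathbf 1^T}
\newcommand{\MSE}{\mathrm{MSE}}
\newcommand{\CRB}{\mathrm{CRB}}
\DeclareMathOperator{\Tr}{Tr}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}
\title{Sharp Performance Guarantees for Block Orthogonal Matching Pursuit under Gaussian Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper analyzes block orthogonal matching pursuit (BOMP) in white Gaussian noise, under the coherence condition used for noiseless recovery. When that condition holds with a fixed margin, $k$ iterations are shown to achieve the minimax error rate for all $k$-block-sparse vectors, with no assumption on the SNR. The worst-case SNR needed for support recovery is then determined, including its leading constant, as the number of blocks and the sparsity grow, for any block length. Above this threshold the mean-squared error is asymptotically equal to the Cram\'er--Rao bound. The threshold is new even for ordinary OMP, where it closes the gap between the known necessary and sufficient conditions.
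\end{abstract}

\section{Introduction}

Many signals are combinations of a few atoms from a large dictionary, and in many applications these atoms occur in known groups. The block sparsity model describes this situation: the parameter $x$ consists of $M$ blocks of length $d$, at most $k$ of which are nonzero. A standard greedy estimator for this model is block orthogonal matching pursuit (BOMP) \cite{ekb}. Without noise, it recovers $x$ whenever a certain coherence margin $\gamma$, defined in Section~\ref{se:setting}, is positive.

Ben-Haim and Eldar \cite{be} extended this guarantee to Gaussian noise of variance $\sigma^2$. Their theorem requires every nonzero block to have energy at least of order $\sigma^2(d+\log M)/\gamma^2$. It then gives support recovery, and an error within a logarithmic factor of the Cram\'er--Rao bound (CRB), with high probability. Their simulations suggested that the CRB itself is reached, and they left a proof of this open.

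Further support recovery conditions for BOMP were given in \cite{fang,wen,liwen}, in terms of the size of the noise and either the coherence or the block restricted isometry property. Error bounds without an SNR assumption are known for greedy methods which take additional or backward steps \cite{zhang11,hzm,qian}. For $d=1$, OMP is also known to select all large entries before making a mistake \cite{zhang09,cw}. The sharpest coherence-based result of which we are aware is due to Amiraz, Krauthgamer and Nadler \cite{akn}, who improved on \cite{bee,cw} in the case $d=1$. For $k\le M^\beta$ and coherence $\mu$, they placed the worst-case threshold on the smallest nonzero entry, in units of $\sigma\sqrt{2\log M}$, between approximately $(1-\mu-\sqrt\beta)/\gamma$ and $(1+\sqrt\beta)/\gamma$.

We first remove the SNR assumption of \cite{be}. For every $\gamma>0$, we bound the error of $k$ iterations of BOMP for all block sparse vectors. For fixed $\gamma$ the bound is the minimax rate $\sigma^2k(d+\log(M/k))$. For orthonormal blocks, we also show that our dependence on $\gamma$ cannot be improved.

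We then find the exact threshold for support recovery, for any block length and sub-coherence, when $\gamma$ is bounded away from zero and the correlations between blocks tend to zero. For $d=1$ and $k=M^{\beta+o(1)}$, it equals
\[
\max\{1/\gamma,\ 1+\sqrt\beta\}\;\sigma\sqrt{2\log M}.
\]
For long blocks the required energy can be as small as order $\sigma^2\sqrt{d\log M}$. This order was known for orthogonal dictionaries \cite{bmnt}, as was the scalar constant $1+\sqrt\beta$ \cite{bnst}.

The analysis of \cite{be} bounds the norm of the noise in each block and applies the triangle inequality. We show instead that the statistics compared by BOMP concentrate as if the earlier selections had been fixed in advance. For this we use a leave-one-out version of the support-restricted run of \cite{tg,fr}. Our bounds on projected atoms are block versions of those in \cite{hsig}, and our counterexamples build on the equicorrelated dictionaries of \cite{cwx,akn}.

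Sections~\ref{se:setting} and~\ref{se:alg} describe the model and the estimators. Guarantees for arbitrary SNR appear in Section~\ref{se:any}, and the exact threshold in Section~\ref{se:thr}. All proofs are in the appendices.

\section{Problem Setting}\label{se:setting}

\subsection{Notation}
We write $\|\cdot\|$ for the Euclidean and spectral norms. The $i$th block of $x\in\R^{Md}$ is $x_i\in\R^d$, and $D_i$ is the corresponding block of columns of $D\in\R^{L\times Md}$. For index sets $I,J$, we define $x_I$ and $D_I$ by concatenation, and put $G_{IJ}=D_I^TD_J$. The orthogonal projector onto the range of $D_I$ is $P_I$, and $P_I^\perp=\Id-P_I$. The letters $C,c$ denote positive constants which may change from line to line. They are absolute unless stated otherwise. Throughout, $\ell=\log M$.

\subsection{Problem Definition}
We observe
\[
y=Dx+w,\qquad w\sim N(0,\sigma^2\Id).
\]
The deterministic vector $x$ has support $S=\{i:x_i\neq0\}$ of size $s\le k$, where $k\le M/2$ is known. Let $x_{\min}=\min_{i\in S}\|x_i\|$.

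We call $D$ \emph{admissible} if its columns have unit norm, its block coherence $\max_{i\ne j}\|G_{ij}\|/d$ is at most $\mu_B$, and distinct columns of the same block have inner product at most $\nu$ in magnitude. When $d=1$ we take $\nu=0$. Put
\[
\rho=d\mu_B,\qquad \lambda=1-(d-1)\nu,\qquad \kappa=1+(d-1)\nu,\qquad \bl=\lambda+\rho .
\]
Our standing assumption is the noiseless recovery condition of \cite{ekb},
\begin{equation}\label{eq:gamma}
\gamma\triangleq\lambda-(2k-1)\rho>0 .
\end{equation}

\section{Techniques for Block-Sparse Estimation}\label{se:alg}

\paragraph{BOMP}
Start with $I_0=\emptyset$. For $t=0,\dots,k-1$, form $I_{t+1}$ by adding to $I_t$ the index $j\notin I_t$ which maximizes $\|D_j^TP_{I_t}^\perp y\|$, breaking ties by the smallest index. The output $\hx$ is the least-squares estimate supported on $\hS=I_k$, and $\MSE=\E\|\hx-x\|^2$. We say that BOMP \emph{recovers the support} if $I_s=S$.

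\paragraph{Oracle Estimator}
This is the least-squares estimate supported on $S$. When $s=k$, its mean-squared error equals the CRB \cite[Thm.~3]{be},
\[
\CRB=\sigma^2\Tr(G_{SS}^{-1})\ge\sigma^2kd .
\]
The inequality holds because $\Tr G_{SS}=kd$.

\section{Guarantees for Arbitrary SNR}\label{se:any}

For $0<\delta\le1$, let $\ell_\delta=\log(M/\delta)$ and define
\begin{equation}\label{eq:tau}
\tau_\delta^2=\frac{\ell_\delta}{\gamma^2}+\frac{\sqrt{d\,\ell_\delta}}{\lambda\gamma}+\frac{(k-1)\rho^2d}{\lambda^3},\qquad \tau=\tau_1 .
\end{equation}
Theorems~\ref{th:main} and~\ref{th:minimax} are proved in Appendix~\ref{ap:any}, and Theorem~\ref{th:lower} in Appendix~\ref{ap:lower}.

\begin{theorem}\label{th:main}
Let $D$ be admissible and let $x$ have at most $k$ nonzero blocks. With probability at least $1-\delta$, BOMP selects every block with $\|x_i\|>C\sigma\tau_\delta$ before selecting any block outside $S$, and
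\[
\|\hx-x\|\le\sigma\sqrt{kd}+C\sigma\sqrt k\,\tau_\delta .
\]
Moreover, $\sqrt{\MSE}\le\sigma\sqrt{kd}+C\sigma\sqrt k\,\tau$.
\end{theorem}

\begin{theorem}\label{th:minimax}
In the setting of Theorem~\ref{th:main},
\[
\MSE\le\frac{C\sigma^2k}{\gamma^2}\Big(d+\log\frac{M}{\gamma k}\Big).
\]
\end{theorem}

\begin{theorem}\label{th:lower}
Suppose that $\nu=0$, $k\ge2$ and $M\ge(2k)^C$. There are an admissible $D$ and a vector $x$ with $x_{\min}\ge c\sigma\tau$ for which BOMP fails to recover the support with probability at least $1/2$. There are also an admissible $D$ and a vector $x$ for which $\MSE\ge c\sigma^2k(d+\gamma^{-2}\log M)$.
\end{theorem}

$\bullet$ \emph{Comparison with the previous guarantee:}
Theorem~5 of \cite{be} assumes that $\gamma x_{\min}\ge2\sigma\sqrt{2\alpha d\kappa\log(Md)}$, and its probability bound is nontrivial only if $\alpha d\log(Md)$ is at least of order $d+\ell$. The error bounds above make no assumption on $x_{\min}$. For support recovery with $\lambda\ge1/2$, the term $d/\gamma^2$ in the required energy is replaced by $\sqrt{d\ell}/\gamma+(k-1)\rho^2d$.

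$\bullet$ \emph{Optimality among all estimators:}
On any admissible dictionary, every estimator has worst-case MSE at least $c\sigma^2k(d+\log(M/k))$. The first term is the minimax risk on a known support. The second is the bound of \cite{cd} for matrices with unit-norm columns, applied to one atom from each block. Thus, for $\gamma$ bounded away from zero, Theorem~\ref{th:minimax} shows that BOMP is minimax rate optimal for all $M$, $k$ and $d$.

$\bullet$ \emph{Dependence on the coherence:}
In the range of Theorem~\ref{th:lower}, the worst-case threshold of BOMP is of order $\sigma\tau$, and its worst-case MSE is of order $\sigma^2k(d+\gamma^{-2}\log M)$, however small $\gamma$ may be. The last term in \eqref{eq:tau} appears because projecting out the selected blocks can remove more noise from a support block than from its competitors.

\section{The Support Recovery Threshold}\label{se:thr}

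We now identify the leading constant. Let
\[
J_d(\xi)=\tfrac12\big(\xi-d-d\log(\xi/d)\big),\qquad
\mathcal K(u)=\{(\zeta,\xi)\in\R\times(0,\infty):\ \zeta^2/2+J_d(\xi)\le u\}.
\]
Informally, $\mathcal K(u)$ contains the values which a standard normal variable and an independent $\chi^2_d$ variable reach with probability $e^{-u}$. Define
\[
U(b)=\max_{\mathcal K(\ell)}\big\{(b+\sqrt\kappa\,\zeta)^2+\xi\big\},\qquad
V(a)=\min_{\mathcal K(\log 2k)}\big\{(\lambda a-\sqrt\lambda\,\zeta)^2+\xi\big\},
\]
and
\[
r_t=\frac{(k-t)\rho\bl}{\bl-t\rho},\qquad \Delta_t=\frac{dt\rho^2}{1-(t-1)\rho}.
\]
Finally, let
\begin{align*}
F_t(a)&=(\bl-r_t)^2a^2+d-\Delta_t-U(r_ta),\qquad 0\le t<k,\\
F_k(a)&=V(a)-\Delta_{k-1}-U(0).
\end{align*}
For $t<k$, the function $F_t$ compares a typical support block with the strongest competitor after $t$ steps. The function $F_k$ makes this comparison for the support block with the least favorable noise, in the final steps. Each $F_t$ has a unique positive zero $a_t$ (Lemma~\ref{le:gap}), and we set
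\[
a^*=\max_{0\le t\le k}a_t .
\]
The results of this section are proved in Appendix~\ref{ap:thr}.

\begin{theorem}\label{th:thr}
Let $M\to\infty$, with $k,d,\nu,\mu_B$ depending on $M$ in such a way that $\liminf\gamma>0$ and $\rho\to0$. Fix $\eps\in(0,1)$.
\begin{enumerate}
\item[(a)] There is $c>0$, depending only on $\eps$ and $\liminf\gamma$, such that the following holds for large $M$. For every admissible $D$ and every $x$ with $x_{\min}\ge(1+\eps)\sigma a^*$, BOMP recovers the support with probability at least $1-M^{-c}$.
\item[(b)] There are admissible dictionaries, and vectors with $s=k$ and $x_{\min}=(1-\eps)\sigma a^*$, for which BOMP recovers the support with probability tending to zero. If $\rho>0$, these dictionaries can be taken to have $L=O(d\rho^{-2}\log M)$ rows.
\end{enumerate}
\end{theorem}

By \eqref{eq:gamma}, the condition $\rho\to0$ is automatic when $k\to\infty$. The threshold has a closed form for both short and long blocks.

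\begin{corollary}\label{co:closed}
In the setting of Theorem~\ref{th:thr}, if $d/\log M\to0$, then
\[
a^*\sim\max\left\{\frac{\sqrt{2\kappa\log M}}{\gamma},\ \frac{\sqrt{2\kappa\log M}+\sqrt{2\lambda\log k}}{\lambda}\right\}.
\]
If $d/\log M\to\infty$ and $\nu=0$, then
\[
(a^*)^2\sim\max\left\{\frac{2\sqrt{d\log M}}{\gamma},\ 2\sqrt{d\log M}+2\sqrt{d\log k}+\frac{(k-1)\rho^2d}{1-k\rho}\right\}.
\]
\end{corollary}

\begin{corollary}\label{co:crb}
In the setting of Theorem~\ref{th:thr}(a) with $s=k$, we have $\MSE/\CRB\to1$. If $d/\log M\to\infty$, then $\MSE\le(1+o(1))\sigma^2kd$ for all $x$, with no condition on $x_{\min}$.
\end{corollary}

$\bullet$ \emph{Scalar sparsity:}
For $d=1$ and $k=M^{\beta+o(1)}$, the threshold is $\max\{1/\gamma,1+\sqrt\beta\}$ in units of $\sigma\sqrt{2\log M}$. The sufficient condition of \cite{akn} is the product of these two terms. For example, when $\gamma=1/2$ and $\beta=1/4$, the condition of \cite{bee,be} requires $4$ units, and \cite{akn} locates the threshold between $1$ and $3$. The true value is $2$.

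$\bullet$ \emph{Why a maximum appears:}
Interference is strong only while many support blocks remain. At that stage BOMP can pass over the few blocks whose noise is unfavorable. By the time it must select them, the interference has almost vanished.

\section{Conclusion}

Under the noiseless coherence condition with a fixed margin, BOMP is minimax rate optimal without any SNR assumption. Above an explicit threshold, which cannot be lowered for support recovery, it asymptotically attains the CRB.

We have not found the leading constant of the threshold when $\gamma\to0$, or when $\rho$ stays bounded away from zero (which forces $k$ to be bounded). In those cases Theorem~\ref{th:main} still applies, and it has the correct order in the range of Theorem~\ref{th:lower}. Our lower bounds concern BOMP on worst-case dictionaries, so a particular dictionary or another algorithm may do better.

\appendices
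\section{Proofs for Arbitrary SNR}\label{ap:any}

In all proofs we take $\sigma=1$. Define
\[
c_j^I=D_j^TP_I^\perp y,\qquad b_j^I=D_j^TP_I^\perp Dx,\qquad H_{ji}^I=D_j^TP_I^\perp D_i,
\]
and
\[
e_t=\frac{t\rho^2}{\bl-t\rho},\qquad \rho_t=\rho+e_t ,
\]
so that $r_t=(k-t)\rho_t$. By Gershgorin's theorem, the eigenvalues $1+\eta_1,\dots,1+\eta_d$ of any $G_{ii}$ lie in $[\lambda,\kappa]\subset(0,2)$. They also satisfy
\begin{equation}\label{eq:frob}
\textstyle\sum_l\eta_l=0,\qquad \sum_l\eta_l^2\le d(d-1)\nu^2\le2 .
\end{equation}
From \eqref{eq:gamma} we have $k\rho<\lambda$ and $\bl-k\rho=\gamma+k\rho>\max\{\lambda/2,k\rho\}$.

\begin{lemma}\label{le:schur}
Let $|I|=t\le k$.
\begin{enumerate}
\item[(a)] We have $G_{II}\succeq(\bl-t\rho)\Id$. For $i,j\notin I$, we have $\|D_j^TP_ID_i\|\le e_t\le\min\{\rho,2t\rho^2/\lambda\}$.
\item[(b)] Let $I\subseteq S$ and $X=\sum_{i\in S\setminus I}\|x_i\|$. For $j\notin S$ and $i\in S\setminus I$,
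\[
\|b_j^I\|\le\rho_tX,\qquad \|b_i^I-G_{ii}x_i\|\le\rho_tX-\rho\|x_i\|,\qquad \|b_i^I\|\ge\bl\|x_i\|-\rho_tX .
\]
\item[(c)] $\bl-2r_t=\bl(\gamma+t\rho)/(\bl-t\rho)\ge\gamma+t\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $h$ supported on $I$,
\[
\textstyle\|Dh\|^2\ge\bl\sum_i\|h_i\|^2-\rho\big(\sum_i\|h_i\|\big)^2\ge(\bl-t\rho)\|h\|^2 .
\]
Since $D_j^TP_ID_i=G_{jI}G_{II}^{-1}G_{Ii}$ and $\|G_{Ii}\|\le\sqrt t\rho$, part (a) follows. Hence $\|H_{ji}^I\|\le\rho_t$ for $j\ne i$, and $\|H_{ii}^I-G_{ii}\|\le e_t$. Substituting into $b_j^I=\sum_{i\in S\setminus I}H_{ji}^Ix_i$ gives (b). Part (c) follows from $\gamma=\bl-2k\rho$.
\end{proof}

The next lemma collects standard facts: Gaussian concentration and isoperimetry \cite{ledoux}, Gaussian hypercontractivity \cite[Ch.~11]{od}, and Stirling's formula.

\begin{lemma}\label{le:gauss}
Let $f$ be a $B$-Lipschitz function of a standard Gaussian vector, and let $u\ge0$.
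\begin{enumerate}
\item[(a)] $\Pr\{f>\E f+Bu\}\le e^{-u^2/2}$. If $f\ge0$, then $\Pr\{|f-(\E f^2)^{1/2}|>B(1+u)\}\le2e^{-u^2/2}$.
\item[(b)] If $\Pr\{f\ge q\}\ge p$, then $\Pr\{f\ge q-B(u+\sqrt{2\log(1/p)})\}\ge1-e^{-u^2/2}$.
\item[(c)] If $g,g'$ are jointly Gaussian standard vectors with cross-covariance $\theta\,\Id$, then $\Pr\{g\in A,\,g'\in A\}\le\Pr\{g\in A\}^{2/(1+|\theta|)}$.
\item[(d)] The density of $\chi_n^2$ at $\xi$ is at least $c\sqrt n\,\xi^{-1}e^{-J_n(\xi)}$.
\end{enumerate}
\end{lemma}

We also use the elementary bounds
\begin{equation}\label{eq:J}
J_d\big((\sqrt d+v)^2\big)\le v^2\quad(v\ge0),\qquad
J_d(\xi)\le u\ \Longrightarrow\ d-2\sqrt{du}\le\xi\le d+2\sqrt{du}+2u .
\end{equation}

The following lemma deals with the dependence of $I_t$ on the noise.

\begin{lemma}\label{le:decouple}
With probability at least $1-\delta$, for all $t$ such that $I_t\subseteq S$ and all $j\notin I_t$,
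\[
\Big|\,\|c_j^{I_t}\|-\big(\|b_j^{I_t}\|^2+\Tr H_{jj}^{I_t}\big)^{1/2}\Big|\le C_0\sqrt{\ell_\delta},
\]
where $C_0$ is an absolute constant.
\end{lemma}

\begin{proof}
For each $j$, let $S_j=S\setminus\{j\}$. Let $I_t^j$, $0\le t\le|S_j|$, be the sets obtained by running BOMP on $y$ with selections restricted to $S_j$. These sets depend on $w$ only through $P_{S_j}w$. Moreover, $I_t=I_t^j$ whenever $I_t\subseteq S$ and $j\notin I_t$.

For a fixed $I\subseteq S_j$, write
\[
c_j^I=b_j^I+z_j+f_j^I,\qquad z_j=D_j^TP_{S_j}^\perp w,\qquad f_j^I=D_j^T(P_{S_j}-P_I)w .
\]
The vector $z_j$ is independent of $P_{S_j}w$, and hence of $f_j^I$. By Lemma~\ref{le:schur}(a), the covariance of $f_j^I$ has norm at most $e_k\le\rho$.

Put $\phi_j^I=\E\|f_j^I\|^2$. We condition on $z_j$, apply Lemma~\ref{le:gauss}(a), and take a union bound over $j$ and the at most $2^k$ sets $I$. Outside an event of probability $2Me^{-u}$, for all $j$ and $I\subseteq S_j$,
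\begin{equation}\label{eq:E1}
\Big|\,\|c_j^I\|-\big(\|b_j^I+z_j\|^2+\phi_j^I\big)^{1/2}\Big|\le\sqrt{e_k}\,\big(1+\sqrt{2k+2u}\big)\le3+\sqrt{2\rho u}.
\end{equation}
The last step uses $ke_k\le k\rho<1$.

Next, condition on $P_{S_j}w$, which fixes $I=I_t^j$. Then $(\|b_j^I+z_j\|^2+\phi_j^I)^{1/2}$ is a $\sqrt2$-Lipschitz function of $P_{S_j}^\perp w$, with second moment $\|b_j^I\|^2+\Tr H_{jj}^I$. Outside an event of probability $2M(k+1)e^{-u}$, it lies within $\sqrt2(1+\sqrt{2u})$ of the square root of this moment, for all $j$ and $t$. Taking $u=\log(3M^2/\delta)\le4\ell_\delta$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Assume the event of Lemma~\ref{le:decouple}. Suppose that $I_t\subsetneq S$, and let $i$ be the largest remaining support block, with norm $A>C\tau_\delta$. We claim that the next selection lies in $S$.

By Lemma~\ref{le:schur}, for every $j\notin S$,
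\[
\|c_i^{I_t}\|-\|c_j^{I_t}\|\ge\sqrt{(\bl-r_t)^2A^2+d-de_t}-\sqrt{r_t^2A^2+d}-2C_0\sqrt{\ell_\delta}.
\]
The first two radicands differ by at least $\bl(\gamma+t\rho)A^2-de_t$. If $k=1$, then $t=0$ and $e_t=0$. If $k\ge2$, then $\lambda-k\rho\ge\lambda/3$, so
\[
\frac{e_t}{\gamma+t\rho}\le\frac{2(k-1)\rho^2}{\lambda(\lambda-k\rho)}\le\frac{6(k-1)\rho^2}{\lambda^2}.
\]
The last term in \eqref{eq:tau} therefore ensures that the radicands differ by at least $\bl\gamma A^2/2$. Their square roots then differ by at least
\[
\frac{\bl\gamma A^2}{2(\bl A+2\sqrt d)}\ge\min\Big\{\frac{\gamma A}4,\ \frac{\lambda\gamma A^2}{8\sqrt d}\Big\}>2C_0\sqrt{\ell_\delta},
\]
by the first two terms in \eqref{eq:tau}. This proves the claim, and the first assertion follows by induction.

Let $Q=S\setminus\hS$. We have $\hx_{\hS}-x_{\hS}=G_{\hS\hS}^{-1}G_{\hS Q}x_Q+D_{\hS}^\dagger w$, and $\|G_{\hS\hS}^{-1}G_{\hS Q}\|\le k\rho/(\bl-k\rho)\le1$. Hence, for every noise realization,
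\begin{equation}\label{eq:err}
\|\hx-x\|\le\sqrt2\,\|x_Q\|+\|D_{\hS}^\dagger w\| .
\end{equation}
On the event above, $\|x_Q\|\le C\sqrt k\,\tau_\delta$.

To bound the second term, fix $I$ with $|I|=k$. The diagonal blocks of $G_{II}^{-1}$ are the inverses of the matrices $H_{ii}^{I\setminus\{i\}}\succeq(1-e_{k-1}/\lambda)G_{ii}$, where $e_{k-1}/\lambda\le2(k-1)\rho^2/\lambda^2\le1/4$. By \eqref{eq:frob}, $\Tr G_{ii}^{-1}=d+\sum_l\eta_l^2/(1+\eta_l)\le d+2/\lambda$. Consequently,
\[
\E\|D_I^\dagger w\|^2=\Tr G_{II}^{-1}\le kd+Ck\tau^2 .
\]
Since $\|D_I^\dagger\|^2\le2/\lambda$, Lemma~\ref{le:gauss}(a) and a union bound over $I$ give $\max_I\|D_I^\dagger w\|\le\sqrt{kd}+C\sqrt k\,\tau_\delta$ with probability $1-\delta$. Replacing $\delta$ by $\delta/2$ yields the second assertion.

Finally, $\tau_\delta^2\le\tau^2(1+\log_2(1/\delta))$. Integrating the tail bound gives
\begin{equation}\label{eq:fourth}
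\big(\E\|\hx-x\|^4\big)^{1/4}\le\sqrt{kd}+C\sqrt k\,\tau ,
\end{equation}
which implies the bound on the MSE.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:minimax}]
Let $g_i=D_i^Tw$, and let $Z_m$ be the average of the $m$ largest values of $\|g_i\|^2$. Then $Z_m$ is nonincreasing and $mZ_m$ is nondecreasing in $m$. By convexity, $e^{Z_m/8}\le m^{-1}\sum_{i\le M}e^{\|g_i\|^2/8}$. Since $\E e^{\|g_i\|^2/8}\le2^{d/2}$, Jensen's inequality gives
\begin{equation}\label{eq:Z}
\E Z_m\le8\log(M/m)+3d .
\end{equation}

Let $n=|\hS\setminus S|\ge|Q|$ and $m_0=\lceil\gamma k/2\rceil$. We show that $\|x_Q\|^2\le C\gamma^{-2}kZ_{m_0}$. We may assume that $n\ge1$, and we put $m=\min\{n,m_0\}$.

Among the first $m$ selections outside $S$, choose one, $j$, with $\|g_j\|^2\le Z_m$. Let $I$ be the set selected before $j$, and let $T=S\cup I$, so that $|T|\le k+m-1$. Let $h$ be $x$ minus the least-squares estimate on $I$. It is supported on $T$, and we put $Y=\sum_i\|h_i\|$.

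We have $c_i^I=D_i^TDh+g_i$. This vanishes for $i\in I$. For $i\in S\setminus I$, the choice of $j$ gives $\|c_i^I\|\le\|c_j^I\|\le\rho Y+\|g_j\|$. Also,
\begin{equation}\label{eq:hi}
\bl\|h_i\|\le\|c_i^I\|+\|g_i\|+\rho Y,\qquad i\in T .
\end{equation}
Summing over $T$ yields
\[
\big(\gamma-(m-1)\rho\big)Y\le k\|g_j\|+2k\sqrt{Z_k},
\]
and $(m-1)\rho\le\gamma/2$.

For $i\in Q$ we have $h_i=x_i$. Thus \eqref{eq:hi} and $k\rho<\lambda$ give
\[
\|x_i\|\le\gamma^{-1}\big(\|g_i\|+5\|g_j\|+8\sqrt{Z_k}\big).
\]
It follows that $\|x_Q\|^2\le C\gamma^{-2}(kZ_k+nZ_m)\le C\gamma^{-2}kZ_{m_0}$. Since $\|D_{\hS}^\dagger w\|\le(2/\lambda)\sqrt{kZ_k}$, the theorem follows from \eqref{eq:err} and \eqref{eq:Z}.
\end{proof}

\section{Proof of Theorem~\ref{th:lower}}\label{ap:lower}

Let $S=\{1,\dots,k\}$ and $\eta=c_1\sqrt\ell$, where $c_1$ is a small absolute constant. The constant in $M\ge(2k)^C$ is taken large after $c_1$ is fixed. Note that $\rho<1/3$. By Lemma~\ref{le:gauss}(d) and \eqref{eq:J},
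\begin{equation}\label{eq:chilow}
\Pr\{\chi_n\ge\sqrt n+v\}\ge e^{-C(1+v^2)},\qquad n\ge1,\ v\ge0 .
\end{equation}

\emph{First construction.}
Let $a^2=c(\ell/\gamma^2+\sqrt{d\ell}/\gamma)$. Let the first atoms of the blocks have the following Gram matrix, partitioned according to $(S,S^c)$:
\[
\begin{pmatrix}(1+\rho)\Id-\rho\one&\rho\one\\ \rho\one&(1-\rho)\Id+\rho\one\end{pmatrix}.
\]
It is positive definite, since the Schur complement of its first block is $(1-\rho)\Id+(\rho-e_k)\one$. Let every other atom be orthogonal to all the rest, and let $x_i=(a,0,\dots,0)^T$ for $i\in S$.

Denote by $\omega_j$ the first entry of $D_j^Tw$, and by $\xi_j$ the squared norm of its other entries. For $j\notin S$ we may write $\omega_j=\sqrt\rho\,\zeta_0+\sqrt{1-\rho}\,\zeta_j$, with independent standard normal variables. By \eqref{eq:chilow}, each of the two events $\{\pm\zeta_j\ge3\eta,\ \sqrt{\xi_j}\ge\sqrt{d-1}+2\eta\}$ has probability at least $M^{-1/2}$. (Conditions on $\xi_j$ are omitted when $d=1$.) Hence, with probability at least $1/2$, all of the following hold:
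\begin{itemize}
\item For each sign, there are $k$ indices $j\notin S$ with $\pm\omega_j\ge\eta$ and $\sqrt{\xi_j}\ge\sqrt{d-1}+2\eta$.
\item For all $i\in S$, we have $|\omega_i|<\eta/2$ and $\sqrt{\xi_i}\le\sqrt{d-1}+\eta$.
\item For all $j$, we have $|\omega_j|\le3\sqrt\ell$.
\end{itemize}

Suppose that the selected set $I$ has size $m<k$ and is disjoint from $S$. For $i\in S$ and $j\notin S\cup I$,
\[
\|c_i^I\|^2=(v+\gamma a+\omega_i)^2+\xi_i,\qquad \|c_j^I\|^2=(v+\omega_j)^2+\xi_j,
\]
where
\[
v=k\rho a-\frac{\rho\sum_{l\in I}(k\rho a+\omega_l)}{1+(m-1)\rho},\qquad |v|\le a+3\sqrt\ell .
\]
Choose an unselected $j$ from the first item above, with the sign of $v$. Then $|v+\omega_j|\ge|v|+\eta$ and $\xi_j-\xi_i\ge2\eta\sqrt{d-1}$.

If $\gamma a\le\eta/2$, it follows at once that $\|c_j^I\|>\|c_i^I\|$. Otherwise, for small $c$, the definition of $a$ forces $d\ge2$ and $\gamma a^2\le2c\sqrt{d\ell}$. In this case
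\[
(v+\gamma a+\omega_i)^2-(v+\omega_j)^2\le\gamma a(2|v|+2\eta+\gamma a)\le C\gamma a^2<2\eta\sqrt{d-1},
\]
and again $\|c_j^I\|>\|c_i^I\|$.

By induction, BOMP selects no block of $S$ in its $k$ steps. Thus $\MSE\ge ka^2/2\ge ck\ell/\gamma^2$. An orthogonal dictionary with $k$ very large blocks gives $\MSE\ge kd/2$, and the larger of these two bounds proves the second assertion.

\emph{Second construction.}
Let $e=(k-1)\rho^2$ and $a^2=ed$. Start from an orthogonal dictionary, and replace its $k$th block $E$ by $D_k=\rho\sum_{i<k}D_i+\sqrt{1-e}\,E$. Let $\|x_k\|=a$, and let $x_1,\dots,x_{k-1}$ have a common norm so large that these blocks are selected first with probability at least $0.9$.

At the last step, $c_k^I=(1-e)x_k+\sqrt{1-e}\,E^Tw$ has second moment at most $d$. By Lemma~\ref{le:gauss}(a), its norm is at most $\sqrt d+\eta$ with probability at least $0.9$. By \eqref{eq:chilow}, some block outside $S$ has statistic at least $\sqrt d+2\eta$ with probability at least $0.9$. BOMP therefore fails with probability at least $1/2$.

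In one of the two constructions we have $a\ge c\tau$, which proves the first assertion. \hfill$\square$

These dictionaries are square. However, the argument needs only $\lceil\sqrt M\rceil$ blocks of the stated form. The others may be any admissible system in the orthogonal complement, so the dictionary can be made underdetermined whenever such an underdetermined system exists.

\section{Proofs for the Threshold}\label{ap:thr}

We work in the setting of Theorem~\ref{th:thr}, and put
\[
\Theta=\ell+\sqrt{d\ell}+(k-1)\rho^2d .
\]
Constants may now depend on $\liminf\gamma$, but not on $\eps$. They do not depend on the small fixed number $\iota\in(0,1/3)$ used below, unless written as $C_\iota$. We repeatedly use the bound $\sqrt{\ell(d+\Theta)}\le C\Theta$. It implies that an error of $o(\sqrt\ell)$ in a norm of size $O(\sqrt{d+\Theta})$ changes its square by $o(\Theta)$.

\begin{lemma}\label{le:gap}
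Each $F_t$ has a unique positive zero, and $\sqrt\Theta\le a^*\le C\sqrt\Theta$. For all $t$ and all $A\ge(1+\eps)a^*$, we have $F_t(A)\ge c\eps^2\Theta$. If $a_t=a^*$, then $F_t((1-\eps)a^*)\le-c\eps^2\Theta$.
\end{lemma}

\begin{proof}
For $t<k$, write $F_t(a)=\bl(\bl-2r_t)a^2-h(a)$, where
\[
h(a)=\Delta_t+\max_{\mathcal K(\ell)}\{2r_ta\sqrt\kappa\,\zeta+\kappa\zeta^2+\xi-d\}.
\]
The maximum may be restricted to $\zeta\ge0$ and $\xi\ge d$. Hence $h(a)/a$ is nonincreasing, and $F_t(a)/a$ increases with slope at least $\gamma^2$. Since $h(0)>0$ and $h(a)\le C(a\sqrt\ell+\Theta)$, there is a unique zero $a_t\le C\sqrt\Theta$. Moreover, $F_t(a)$ has the sign of $a-a_t$ and magnitude at least $\gamma^2a|a-a_t|$.

For $t=k$, put $T=U(0)+\Delta_{k-1}$. By \eqref{eq:J}, $\Theta\le T-d\le C\Theta$. The minimum defining $V$ may be restricted to $\zeta\ge0$ and $\xi\le d$. Let $a_k$ be the maximum of $(\sqrt\lambda\,\zeta+\sqrt{T-\xi})/\lambda$ over this part of $\mathcal K(\log2k)$. Then $\sqrt\Theta\le a_k\le C\sqrt\Theta$.

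For $a\ge a_k$, every such point satisfies $\lambda a-\sqrt\lambda\,\zeta\ge\sqrt{T-\xi}+\lambda(a-a_k)$. Thus $F_k(a)\ge\lambda^2(a-a_k)^2$. For $a\le a_k$, take the maximizer and decrease $\zeta$ if necessary, so that $\lambda a-\sqrt\lambda\,\zeta=(\sqrt{T-\xi}-\lambda(a_k-a))_+$. This gives $F_k(a)\le-\min\{\Theta,\lambda^2(a_k-a)^2\}$. The assertions follow from these bounds.
\end{proof}

\begin{lemma}\label{le:tail}
Let $G$ be a diagonal block of an admissible Gram matrix, let $z\sim N(0,G)$, and let $\|v\|=O(\sqrt\Theta)$. Then
\begin{align*}
\Pr\{\|v+z\|^2>U(\|v\|)+C\iota\Theta\}&\le C_\iota M^{-1-\iota},\\
\Pr\{\|Gv+z\|^2<V(\|v\|)-C\sqrt\iota\,\Theta\}&\le Ck^{-1}M^{-\iota}.
\end{align*}
\end{lemma}

\begin{proof}
Let $b=\|v\|$. Denote by $U_u$ and $V_u$ the values of $U(b)$ and $V(b)$ when the optimization is over $\mathcal K(u)$. The first is a convex program in $(\zeta^2,\xi)$ with $\zeta\ge0$, and the second is a convex program in $(\zeta,\xi)$. Hence $U_u$ is concave in $u$ and $V_u$ is convex. For $u>0$, Lagrange duality gives
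\begin{align*}
U_u&=\inf_{0<\theta<1/(2\kappa)}\frac{u+\psi_+(\theta)}\theta, &\psi_+(\theta)&=\frac{\theta b^2}{1-2\theta\kappa}-\frac d2\log(1-2\theta),\\
V_u&=\sup_{\theta>0}\frac{-u-\psi_-(\theta)}\theta, &\psi_-(\theta)&=-\frac{\theta\lambda^2b^2}{1+2\theta\lambda}-\frac d2\log(1+2\theta).
\end{align*}

We have
\[
\E e^{\theta\|v+z\|^2}=\det(\Id-2\theta G)^{-1/2}\exp\big(\theta v^T(\Id-2\theta G)^{-1}v\big).
\]
Expand the log-determinant to second order in the $\eta_l$, and use \eqref{eq:frob}. This yields
\begin{align*}
\log\E e^{\theta\|v+z\|^2}&\le\psi_+(\theta)+C_\iota, &&0<\theta\le(1-\iota)/(2\kappa),\\
\log\E e^{-\theta\|Gv+z\|^2}&\le\psi_-(\theta)+C, &&\theta>0 .
\end{align*}
By convexity, $\psi_+((1-\iota)\theta)\le(1-\iota)\psi_+(\theta)$. Chernoff's bound therefore gives
\[
\Pr\{\|v+z\|^2>U_u\}\le C_\iota e^{-(1-\iota)u},\qquad \Pr\{\|Gv+z\|^2<V_u\}\le Ce^{-u}.
\]
Take $u=(1+3\iota)\ell$ in the first bound and $u=\log2k+\iota\ell$ in the second. Concavity, convexity and \eqref{eq:J} give
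\[
U_{(1+3\iota)\ell}-U_\ell\le3\iota(U_\ell-U_0)\le C\iota\Theta,\qquad
V_{\log2k}-V_{\log2k+\iota\ell}\le V_0-V_{\iota\ell}\le C\sqrt\iota\,\Theta ,
\]
which completes the proof.
\end{proof}

For $d=o(\ell)$, it follows from \eqref{eq:J} that $\zeta^2+\xi\le2\ell+o(\ell)$ on $\mathcal K(\ell)$. Consequently,
\begin{equation}\label{eq:short}
U(b)=(b+\sqrt{2\kappa\ell})^2+o(\ell),\qquad V(a)=(\lambda a-\sqrt{2\lambda\log2k})_+^2+o(\ell),
\end{equation}
and these values are attained, up to $o(\ell)$, with $\xi=d$.

\begin{lemma}\label{le:attain}
Let $g_1,\dots,g_n$ be jointly Gaussian standard vectors in $\R^d$, with cross-covariances $\Phi_{ij}\Id$, where $\max_{i\ne j}|\Phi_{ij}|\to0$. Let $\zeta_i$ be the first entry of $g_i$, and $\xi_i$ the squared norm of its other entries. For $a,b=O(\sqrt\Theta)$, with probability tending to one,
\begin{align*}
\max_i\{(b+\sqrt\kappa\,\zeta_i)^2+(1-\nu)\xi_i\}&\ge U(b)-o(\Theta) &&\text{if } n\ge M/2,\\
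\min_i\{(\lambda a-\sqrt\lambda\,\zeta_i)^2+(1+\nu)\xi_i\}&\le V(a)+o(\Theta) &&\text{if } n\ge\iota k .
\end{align*}
\end{lemma}

\begin{proof}
Let $u=\ell$ in the first case and $u=\log2k$ in the second. We first show that a single index satisfies the inequality with probability $p\ge e^{-u-o(\ell)}$.

Let $(\zeta,\xi)\in\mathcal K(u)$ be optimal up to $o(\Theta)$. We have $|\zeta_i-\zeta|\le1$ with probability at least $ce^{-\zeta^2/2}$. If $d\le\sqrt\ell$, we take $\xi=d$ by \eqref{eq:short}, and $\xi_i=o(\ell)$ with probability at least $1/2$.

If $d>\sqrt\ell$, put $\xi'=\xi(d-1)/d$. Then $J_{d-1}(\xi')\le J_d(\xi)$ and $(1\pm\nu)\xi'=\xi+o(\Theta)$. Integrate the bound of Lemma~\ref{le:gauss}(d) over an interval of length $\sqrt d$, starting at $\xi'$ and directed toward $d-1$. This shows that $|\xi_i-\xi'|\le\sqrt d=o(\Theta)$ with probability at least $c\ell^{-1}e^{-J_d(\xi)}$. In both cases the claim follows from the independence of $\zeta_i$ and $\xi_i$.

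Thus $np\ge M^{-o(1)}$ and $p\ge M^{-2}$. By Lemma~\ref{le:gauss}(c) and the second moment method, some index satisfies the inequality with probability at least
\[
\frac{(np)^2}{np+n^2p^{2-o(1)}}\ge M^{-o(1)} .
\]
The square roots of the maximum and of the minimum are $\sqrt2$-Lipschitz functions of an underlying standard Gaussian vector. Lemma~\ref{le:gauss}(b) raises the probability to $1-o(1)$, at a cost of $o(\sqrt\ell)$ in the square root.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:thr}(a)]
Take $A_0=C\sqrt\Theta$ so large that the claim in the proof of Theorem~\ref{th:main}, with $\delta=1/M$, covers every step at which a block of norm exceeding $A_0$ remains. It suffices to treat the other steps.

We use the notation of Lemma~\ref{le:decouple}. Call a time $t$ \emph{late for $j$} if all blocks in $S\setminus I_t^j$ have norm at most $A_0$. The late times form an interval determined by $P_{S_j}w$. Put $b_j^t=b_j^{I_t^j}$, which has norm at most $3A_0$ at late times. Each event imposed below fails with probability at most $M^{-c'}$ for large $M$, where $c'>0$ may depend on $\iota$.

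\emph{Step 1: Decoupling.}
Let $w'$ be an independent copy of $w$, and let $\tz_j=z_j+D_j^TP_{S_j}w'$. Then $\tz_j\sim N(0,G_{jj})$ is independent of $P_{S_j}w$. We may assume that $\|\tz_j\|\le\sqrt d+C\sqrt\ell$ for all $j$. Put $Y_j^t=\|b_j^t+\tz_j\|^2$.

The proof of \eqref{eq:E1} also applies to $\|b_j^I+\tz_j\|$, with $\phi_j^\emptyset$ in place of $\phi_j^I$. With $u=3\ell$, both errors are $o(\sqrt\ell)$, because $\rho\to0$. Hence, at late times and with $I=I_t^j$,
\[
\|c_j^I\|^2=Y_j^t-\Tr(D_j^TP_ID_j)+o(\Theta).
\]

To bound the trace, let $G^\circ\succeq(1-(t-1)\rho)\Id$ be $G_{II}$ with its diagonal blocks replaced by identities. By \eqref{eq:frob}, $G_{II}^{-1}-(G^\circ)^{-1}$ has Frobenius norm at most $C\sqrt k$. The matrix $G_{Ij}G_{jI}$ has rank at most $d$ and norm at most $t\rho^2$. The trace is therefore at most $\Delta_t+C\sqrt d\,k^{3/2}\rho^2=\Delta_t+o(\Theta)$. We conclude that
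\begin{equation}\label{eq:sandwich}
Y_j^t-\Delta_t-o(\Theta)\le\|c_j^{I}\|^2\le Y_j^t+o(\Theta).
\end{equation}

\emph{Step 2: Reduction to a bounded number of times.}
Adding an index $i$ to $I$ changes $b_j^I$ by $-H_{ji}^I(H_{ii}^I)^{-1}b_i^I$. At late times, this has norm at most $C\rho A_0$. Define the \emph{checkpoints} of $j$ as its first late time and every $\lceil\iota k\rceil$th time thereafter. There are at most $1+1/\iota$ of them. If $t'$ is the last checkpoint not exceeding a late time $t$, then $\|b_j^t-b_j^{t'}\|\le C\iota\sqrt\Theta$.

By independence and a union bound over $j$ and late $t$, we may assume that $|v^T\tz_j|\le C\|v\|\sqrt\ell$, both for $v=b_j^t-b_j^{t'}$ and for $v=b_j^t-G_{jj}x_j$. In particular, $|Y_j^t-Y_j^{t'}|\le C\iota\Theta$.

\emph{Step 3: Bounds on the statistics.}
Apply Lemma~\ref{le:tail} conditionally on $P_{S_j}w$, at each checkpoint of each $j\notin S$. The function $U$ is nondecreasing and $C\sqrt\Theta$-Lipschitz in the relevant range. Step~2 then gives, for all $j\notin S$ and all late $t$,
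\begin{equation}\label{eq:off}
Y_j^t\le U(\|b_j^t\|)+C\iota\Theta .
\end{equation}
Lemma~\ref{le:tail} also gives, for all $i\in S$ with $\|x_i\|\le A_0$,
\begin{equation}\label{eq:on}
\|G_{ii}x_i+\tz_i\|^2\ge V(\|x_i\|)-C\sqrt\iota\,\Theta .
\end{equation}

Call $i\in S$ \emph{typical} if $Y_i^{t'}\ge\|b_i^{t'}\|^2+d-\iota\Theta$ at all of its checkpoints. By Lemma~\ref{le:gauss}(a), a given block is atypical with probability at most $C_\iota M^{-c\iota^2}$. By Markov's inequality, we may assume that at most $\iota k$ blocks are atypical. For typical $i$ and late $t$, Step~2 gives
\begin{equation}\label{eq:typ}
Y_i^t\ge\|b_i^t\|^2+d-C\iota\Theta .
\end{equation}

\emph{Step 4: Selection.}
Suppose that $I=I_t\subsetneq S$, and that all blocks in $R=S\setminus I$ have norm at most $A_0$. For every $j\notin I$, we have $I=I_t^j$ and $t$ is late for $j$. Let $X=\sum_{i\in R}\|x_i\|$, and fix $j\notin S$.

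If $R$ contains a typical block, let $i$ be the largest one and put $A=\|x_i\|$. Then $X\le(k-t)A+\iota kA_0$, so $\rho_tX\le r_tA+2\iota A_0$. Lemma~\ref{le:schur}(b), together with \eqref{eq:sandwich}, \eqref{eq:off} and \eqref{eq:typ}, gives
\[
\|c_i^I\|^2-\|c_j^I\|^2\ge F_t(A)-C\iota\Theta .
\]

If $R$ contains no typical block, then $|R|\le\iota k$ and $\rho_tX\le2\iota A_0$. Take any $i\in R$. Both $\|b_j^t\|$ and $\|b_i^t-G_{ii}x_i\|$ are at most $2\iota A_0$. Step~2, together with \eqref{eq:sandwich}, \eqref{eq:off} and \eqref{eq:on}, gives
\[
\|c_i^I\|^2-\|c_j^I\|^2\ge F_k(\|x_i\|)-C\sqrt\iota\,\Theta .
\]

By Lemma~\ref{le:gap}, both lower bounds are positive if $\iota$ is small enough in terms of $\eps$. The next selection thus lies in $S$, and induction completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:thr}(b)]
Let $a=(1-\eps)a^*$. If $a^*=a_t$ for some $t<k$, we use that value of $t$ and speak of Case~I. Otherwise $a^*=a_k$, and we put $t=k-\lceil\iota k\rceil$ and speak of Case~II. Let
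\[
S=\{1,\dots,k\},\qquad B=\{1,\dots,t\},\qquad R=S\setminus B,\qquad n=k-t .
\]

\emph{The dictionary.}
Let $\Phi$ be the Gram matrix of $M-k$ unit vectors whose inner products are at most $\gamma\rho/2$ in magnitude. One may take $\Phi=\Id$. If $\rho>0$, normalized random sign vectors and Hoeffding's inequality also provide a choice of rank at most $\lceil16\ell/(\gamma\rho)^2\rceil$.

With $q=\mathbf 1/\sqrt d\in\R^d$, let the dictionary have Gram matrix $K\otimes qq^T+K'\otimes(\Id-qq^T)$. In the partition $(S,S^c)$, we take
\[
K=\begin{pmatrix}\bl\,\Id-\rho\one&\rho\one\\ \rho\one&e_k\one+(\kappa-e_k)\Phi\end{pmatrix}\quad\text{(Case I)},\qquad
K=\begin{pmatrix}\lambda\,\Id&0\\0&\kappa\Phi\end{pmatrix}\quad\text{(Case II)}.
\]
In the partition $(B,R,S^c)$, and with $e'=t\rho^2/(1+\nu-(t-1)\rho)\le\rho$, we take
\[
K'=\begin{pmatrix}(1+\nu+\rho)\Id-\rho\one&-\rho\one&0\\ -\rho\one&(1+\nu-e')\Id+e'\one&0\\0&0&(1-\nu)\Phi\end{pmatrix}.
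\]

In Case~I, the Schur complement of $K_{SS}\succ0$ is $(\kappa-e_k)\Phi$. The Schur complement of $K'_{BB}\succ0$ is block diagonal, with blocks $(1+\nu-e')\Id$ and $(1-\nu)\Phi$. Thus $K$ and $K'$ are positive semidefinite, with rank at most $k+\operatorname{rank}\Phi$. Their off-diagonal entries are at most $\rho$ in magnitude, because $\rho-e_k\ge\gamma\rho$. The diagonal blocks of the Gram matrix are $(1+\nu)\Id-\nu\one$ on $S$, and $(1-\nu)\Id+\nu\one$ elsewhere. The dictionary is therefore admissible, and it can be realized with $L\le d(k+\operatorname{rank}\Phi)$ rows.

\emph{The signal.}
Let $x_i=aq$ for $i\in R$, and $x_i=hq$ for $i\in B$. By Lemma~\ref{le:schur} applied to $x_B$, we can take $h\ge a$ so large that $I_t=B$ with probability at least $1-1/M$.

Write $\|c_j^I\|^2=(\omega_j^I)^2+\Xi_j^I$, where $\omega_j^I=q^Tc_j^I$. The form of $K'$ shows that, once $B$ is selected, further selections in $R$ do not change $\Xi_j^I$ for unselected $j$. We have $\Xi_i^B=(1+\nu-e')\xi_i$ for $i\in R$, and $\Xi_j^B=(1-\nu)\xi_j$ for $j\notin S$, where the variables $\xi$ are $\chi^2_{d-1}$. Note also that $(d-1)e'=\Delta_t+o(1)$.

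\emph{Case I.}
Taking the Schur complement of $K_{BB}$ gives, for $i\in R$ and $j\notin S$,
\[
\omega_i^B=(\bl-r_t)a+\sqrt{\lambda-e_t}\,\zeta_i,\qquad
\omega_j^B=r_ta+\sqrt{e_k-e_t}\,\zeta_0+\sqrt{\kappa-e_k}\,\zeta_j .
\]
All the variables $\zeta$ are standard normal, and the pairs $(\zeta_j,\xi_j)$, $j\notin S$, are as in Lemma~\ref{le:attain}. Since $e_k\to0$, with probability tending to one there is $j^*\notin S$ such that $\|c_{j^*}^B\|^2\ge U(r_ta)-o(\Theta)$, and all $|\omega^B_j|$ are at most $C\sqrt\Theta$.

For $i\in R$, the variable $\|c_i^B\|^2$ has mean $W+O(1)$, where $W=(\bl-r_t)^2a^2+d-\Delta_t$. Its variance is $O(\Theta+d)=o(\Theta^2)$. By the inequalities of Chebyshev and Markov, with probability tending to one, at most $\iota n$ of these variables exceed $W+\iota\Theta$.

Suppose that BOMP nevertheless recovers the support. Among the first $\lfloor\iota n\rfloor+1$ selections after $B$, there is an index $i\in R$ with $\|c_i^B\|^2\le W+\iota\Theta$. The set $I$ selected before $i$ contains $m\le\iota n$ elements of $R$.

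The Schur complement of $K_{BB}$ has off-diagonal entries at most $2\rho$ in magnitude, and its restriction to $R$ has eigenvalues at least $\lambda/2$. Hence $|\omega_j^I-\omega_j^B|\le Cm\rho\sqrt\Theta\le C\iota\sqrt\Theta$ for all $j\notin I$. It follows that
\[
\|c_i^I\|^2-\|c_{j^*}^I\|^2\le F_t(a)+C\iota\Theta .
\]
For small $\iota$, this is negative by Lemma~\ref{le:gap}, contradicting the selection of $i$.

\emph{Case II.}
Selections in $R$ now leave all other statistics unchanged. Recovery therefore requires $\min_{i\in R}\|c_i^B\|\ge\max_{j\notin S}\|c_j^B\|$. The vectors $c_i^B$, $i\in R$, are independent, and
\[
\|c_i^B\|^2=(\lambda a-\sqrt\lambda\,\zeta_i)^2+(1+\nu)\xi_i-e'\xi_i .
\]
Since $e'\to0$, with probability tending to one we have $e'\xi_i=\Delta_t+o(\Theta)$ for all $i\in R$. Also, $\Delta_{k-1}-\Delta_t\le C(n-1)\rho^2d\le C\iota\Theta$. Both parts of Lemma~\ref{le:attain} now give, with probability tending to one,
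\[
\min_{i\in R}\|c_i^B\|^2-\max_{j\notin S}\|c_j^B\|^2\le F_k(a)+C\iota\Theta .
\]
This is again negative for small $\iota$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:closed}]
If $d=o(\ell)$, then $\Delta_t=o(\ell)$. By \eqref{eq:short}, $a_t\sim\sqrt{2\kappa\ell}/(\bl-2r_t)$ for $t<k$, and this expression is largest at $t=0$ by Lemma~\ref{le:schur}(c). Likewise, $a_k\sim(\sqrt{2\kappa\ell}+\sqrt{2\lambda\log k})/\lambda$.

If $d/\ell\to\infty$ and $\nu=0$, then $J_d(\xi)\sim(\xi-d)^2/(4d)$ on $\mathcal K(\ell)$, and the terms involving $\zeta$ are $o(\Theta)$. Thus, up to $o(\Theta)$,
\[
a_t^2=\frac{2\sqrt{d\ell}\,(\bl-t\rho)+dt\rho^2}{\bl^2(\gamma+t\rho)}\quad(t<k),\qquad
a_k^2=2\sqrt{d\ell}+2\sqrt{d\log k}+\Delta_{k-1}.
\]
The first expression is monotone in $t$. At $t=k-1$ it equals $2\sqrt{d\ell}+\Delta_{k-1}+o(\Theta)$, so only $t=0$ and $t=k$ matter.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:crb}]
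When $s=k$ and the support is recovered, BOMP coincides with the oracle estimator. By \eqref{eq:fourth} and the Cauchy--Schwarz inequality, the failure event contributes at most $CM^{-c/2}k(d+\ell)=o(kd)$ to the MSE of BOMP. The same holds for the oracle estimator, whose error is Gaussian with covariance $G_{SS}^{-1}\preceq(2/\lambda)\Id$. Since $\CRB\ge kd$, the first assertion follows. The second follows from Theorem~\ref{th:main}, because $\tau^2=o(d)$ when $d/\ell\to\infty$ and $\rho\to0$.
\end{proof}

\end{document}
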